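\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[A limit law for Drinfeld cuspforms]{A universal limit law for $\wp$-adic elementary divisors on Drinfeld cuspforms}
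\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wp$ be a prime of $A=\bF_q[t]$ and $\frn$ any level prime to $\wp$. The slopes of $T_\wp$ on Drinfeld cuspforms of level $\Gamma_1(\frn)$ and weight $k$ are the limits, for $s\to\infty$, of the elementary divisors of $T_\wp^s$ divided by $s$. With no hypothesis on $q$, $\wp$ or $\frn$, we determine the distribution of these numbers when $k\to\infty$ and $s$ is a small power of $k$. It depends only on the cardinality of $A/(\wp)$ and on the leading digits of $k$, and it is not Gouv\^{e}a's uniform distribution. We deduce a universal lower bound for the Newton polygon, and asymptotic forms of two conjectures of Bandini--Valentino in every level. The slopes themselves are shown to obey the same law if $\frn=1$ and $\deg\wp=1$, and in general under a bound on congruences between eigenforms.
\end{abstract}

\maketitle

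\section{Introduction}

Let $q$ be a power of a prime $p$, and put $A=\bF_q[t]$ and $K=\bF_q(t)$. Fix a monic irreducible polynomial $\wp\in A$ and a non-zero $\frn\in A$ prime to $\wp$. We write $\kappa=A/(\wp)$, $Q=|\kappa|$ and
\[
\Gamma=\Gamma_1(\frn),\qquad \Gamma'=\Gamma\cap\Gamma_0(\wp)\subseteq \SL_2(A).
\]
Let $\bC_\wp$ be a completed algebraic closure of $K_\wp$, with its valuation normalized by $v_\wp(\wp)=1$. The Hecke operator $T=T_\wp$, normalized as in \cite{Ha_Fam}, acts on the space $S_k(\Gamma)$ of Drinfeld cuspforms of weight $k\geq 2$. The valuations of its eigenvalues are called slopes.

For elliptic cuspforms, Gouv\^{e}a \cite{Gou} conjectured that the slopes of $T_p$ divided by $k-1$ become uniformly distributed in $[0,\frac{1}{p+1}]$, whatever the level. Under a local reducibility condition, cases of this follow from work on the ghost conjecture \cite{BP,LTXZ,Wang}.

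For Drinfeld cuspforms, Hattori constructed families of eigenforms of small slope, starting from a lower bound for the elementary divisors of the $U$-operator \cite{Ha_Fam}. At the level $\Gamma_1(t^r)$, where the problem reduces to an explicit matrix, he has since proved that slopes are half-integral and eventually periodic in the weight \cite{Ha_Half,Ha_Per}. For general $\frn$ and $\wp$, we know of no earlier asymptotic description of the $\wp$-adic behavior of $T$. An exact formula independent of the level cannot exist even in weight two. Indeed, an elliptic curve over $K$ which is split multiplicative at $\infty$ and supersingular at $\wp$ gives a form killed by $T$.

The aim of this paper is to show that a formula independent of the level does hold asymptotically. Suppose $D=\dim S_k(\Gamma)>0$. Let $\cV_k$ be the usual $\cO_{K_\wp}$-lattice of harmonic cocycles (\S\ref{SubsecHC}), and let $e_1(s)\leq\cdots\leq e_D(s)$ be the elementary divisors of $T^s$ on it, written as valuations. The $i$-th slope is $a_i=\lim_{s\to\infty}e_i(s)/s$. We define probability measures on $[0,\infty]$ by
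\[
\mu_{k,s}=\frac1D\sum_{i=1}^D\delta_{e_i(s)/(s(k-1))},\qquad
\mu_{k,\infty}=\frac1D\sum_{i=1}^D\delta_{a_i/(k-1)}.
\]
The L\'{e}vy distance $\dist(\mu,\nu)$ is the infimum of those $\vep>0$ which satisfy
\[
\mu([0,y-\vep])-\vep\leq\nu([0,y])\leq\mu([0,y+\vep])+\vep
\]
for every real $y$. Implied constants depend only on $q$, $\wp$ and $\frn$. Our main theorem, proved in \S\ref{SubsecMain}, is the following.

\begin{thm}\label{ThmMain}
There exist a constant $c>0$ and a weakly continuous family $(\nu_x)_{x>0}$ of probability measures on $[0,\frac12]$ with $\nu_{px}=\nu_x$, both depending only on $Q$, such that for any $\frn$, any $k\geq2$ with $S_k(\Gamma)\neq0$ and any $s\geq1$ we have
\[
\dist(\mu_{k,s},\nu_{k-1})=O\left(\frac{\log k}{s}+\frac{s}{k^c}\right).
\]
\end{thm}

The measures $\nu_x$ are constructed from explicit Gram matrices in \S\ref{SubsecLimit}. For example,
\[
\nu_1=\sum_{i\geq1}\frac{Q-1}{Q^i}\,\delta_{1/(2Q^i)},
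\]
while $\nu_{2p^2-1}$ gives positive mass to $[\frac37,\frac12]$ (\S\ref{SubsecEx}). Thus the law varies with the fractional part of $\log_pk$, and it is not always supported in $[0,\frac1{Q+1}]$.

For the operator $T$ itself we obtain the following.

\begin{thm}\label{ThmCons}
Let $c$ and $\nu_x$ be as in Theorem \ref{ThmMain}.
\begin{enumerate}
\item\label{ConsNP} In every level, the Newton polygon of $T$ lies asymptotically above that of $\nu_{k-1}$. Namely, uniformly in $y\geq0$ we have
\[
\int\min\{z,y\}\,d\mu_{k,\infty}(z)\geq\int\min\{z,y\}\,d\nu_{k-1}(z)-O(k^{-c}).
\]
\item\label{ConsBV} In every level, the kernel of $T$ has dimension $O(k^{1-c})$. In $S_k(\Gamma')$, the intersection of the $\wp$-old and $\wp$-new subspaces has dimension $O(k^{1-c})$, and their sum has codimension $O(k^{1-c})$.
\item\label{ConsOne} If $\frn=1$ and $\deg\wp=1$, then $\dist(\mu_{k,\infty},\nu_{k-1})=O(k^{-c})$.
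\item\label{ConsCong} Let $k\to\infty$ along a sequence of weights. Suppose that some power $T^u$ with $1\leq u\leq k^{c/2}$ has a basis of eigenvectors in $\cV_k\otimes\cO_{\bC_\wp}$ whose determinant, with respect to a basis of $\cV_k$, has valuation $o(k^{2+c/2})$. Then $\dist(\mu_{k,\infty},\nu_{k-1})\to0$.
\end{enumerate}
\end{thm}

Assertion (\ref{ConsBV}) is an asymptotic form, for all levels and primes, of the conjectures of Bandini--Valentino on the injectivity of $T$ and on the decomposition into oldforms and newforms \cite{BV} (see also \cite{Dal}).

We stress that these results fall short of the full analogue of Gouv\^{e}a's conjecture, which would be the case $s=\infty$ in every level. We do not prove the hypothesis of (\ref{ConsCong}). For elliptic eigenforms of level one, the corresponding valuation is $O(k^2\log k)$, as one sees by estimating the determinant of their first Fourier coefficients. That argument does not carry over, since the coefficients of a Drinfeld eigenform are not its Hecke eigenvalues.

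We now describe the proof. Following \cite{BGP}, we replace the coefficient module by its Jordan--H\"{o}lder factors. In each factor we use the self-dual lattice attached to the midpoint of an edge of the tree at $\wp$. This lattice and the use of self-duality come from Hattori's treatment of $\Gamma_1(t)$ \cite{Ha_Half}, which in turn adapts an idea of Buzzard--Calegari \cite{BC}. On this lattice, $T$ is the product of a purely local operator $\Sigma$ and an Atkin--Lehner automorphism $\omega$. About $\omega$ we know only that its reduction reverses a grading.

The key point is that this suffices. We show that the filtration defined by the elementary divisors of $\Sigma$ meets almost every graded piece either in zero or in the whole piece (Lemma \ref{LemWindow}). The proof uses endomorphisms which act on a short block of base-$p$ digits of the weight. Hence the transversality needed to iterate $\Sigma\omega$ holds outside a subspace of dimension $O(k^{1-c})$, whatever $\omega$ is. A perturbation argument (Proposition \ref{PropPower}) concludes the proof.

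\section{Drinfeld cuspforms via harmonic cocycles}

Put $E=K_\wp(\varpi)$ with $\varpi^2=\wp$, and let $\cO=\kappa[[\varpi]]$ be its integer ring. For $b\in\frac12\bZ$ we write $\wp^b=\varpi^{2b}$. A lattice is a free $\cO$-module of finite rank, and a bar denotes reduction modulo $\varpi$. Put $n=k-2$.

\subsection{Harmonic cocycles}\label{SubsecHC}

Let $\cP$ be the $\bF_p$-vector space generated by the oriented edges of the Bruhat--Tits tree at $\infty$, subject to the relations $[e]+[-e]=0$ and $\sum_{t(e)=v}[e]=0$. The group $\GL_2(K)$ acts on it. For a subgroup $\Delta\subseteq\SL_2(A)$ and an $\bF_p[\Delta]$-module $V$, the $\Delta$-equivariant harmonic cocycles with values in $V$ form the group
\[
C(\Delta,V)=\Hom_\Delta(\cP,V).
\]

\begin{lem}\label{LemProj}
The $\bF_p[\Gamma]$-module $\cP$ is finitely generated and projective.
\end{lem}
\begin{proof}
The group $\Delta=\Gamma_1(\frn\wp)$ is $p'$-torsion free. By \cite[p.~506]{Tei} (see \cite[\S2.1--2.2]{Ha_Fam}), the relations at $\Delta$-unstable vertices amount to expressing each unstable edge as the sum of its stable sources. Hence $\cP$ is the cokernel of the transpose of the boundary map from stable edges to stable vertices. That map is a split surjection of free $\bF_p[\Delta]$-modules of finite rank. This gives the lemma for $\Delta$, and thus for $\Gamma$, since $[\Gamma:\Delta]=Q^2-1$ is prime to $p$.
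\end{proof}

In particular, the functors $C(\Gamma,-)$ and $C(\Gamma',-)$ are exact, send lattices to lattices, and commute with base change.

Let $H_n$ be the space of homogeneous polynomials of degree $n$ in $X,Y$. We regard it as a representation over $\bF_p$ of the algebraic group $\GL_2$, acting by $(X,Y)\mapsto(X,Y)\gamma$. Put $V_k=H_n^\vee\otimes\det^n$. Teitelbaum's residue map identifies $S_k(\Delta)$ with $C(\Delta,V_k(\bC_\infty))$ for $\Delta=\Gamma,\Gamma'$ \cite[Theorem 16]{Tei}. We put $\cV_k=C(\Gamma,V_k(\cO_{K_\wp}))$. From now on we extend its scalars to $\cO$, which does not change elementary divisors.

For a finite-dimensional $\kappa[\SL_2(\kappa)]$-module $V$, let $\|V\|$ be the largest absolute value of its Brauer character at a $p$-regular element other than $\pm1$.

\begin{lem}\label{LemDim}
Suppose $S_k(\Gamma)\neq0$. There exists $d>0$, depending on $k$ only through its parity, such that
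\[
\dim C(\Gamma,V)=d\dim V+O(\|V\|)
\]
whenever $-1$ acts on $V$ by $(-1)^k$. Moreover, $C(\Gamma,V)$ and $C(\Gamma,V^\vee)$ have the same dimension.
\end{lem}
\begin{proof}
Let $P$ be the coinvariants of $\cP\otimes\kappa$ under the kernel of the surjection $\Gamma\to\SL_2(\kappa)$, and $P'$ its summand on which $-1$ acts by $(-1)^k$. Then $P'$ is projective and $C(\Gamma,V)=\Hom_{\SL_2(\kappa)}(P',V)$. Since $C(\Gamma,V_k(\kappa))\neq0$, we have $P'\neq0$. The dimension in question is the inner product of the Brauer characters of $P'$ and $V$, and the central elements give the main term. The last assertion holds since Brauer characters of $\SL_2(\kappa)$ are real.
\end{proof}

\subsection{Hecke operators}

Choose $x,y\in A$ with $\wp x-\frn y=1$, and put
\[
w=\begin{pmatrix}\wp x&y\\ \frn\wp&\wp\end{pmatrix},\qquad
w^*=\wp w^{-1}=\begin{pmatrix}\wp&-y\\-\frn\wp&\wp x\end{pmatrix}.
\]
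The matrix $w$ normalizes $\Gamma'$, and
\[
\Gamma\begin{pmatrix}1&0\\0&\wp\end{pmatrix}\Gamma=\coprod_{\gamma\in\Gamma'\backslash\Gamma}\Gamma w\gamma.
\]
For a representation $V$ of $\GL_2(K)$, we define operators on $C(\Gamma',V)$ by
\[
(Wf)(e)=w^*f(we),\qquad(\Tr f)(e)=\sum_{\gamma\in\Gamma/\Gamma'}\gamma f(\gamma^{-1}e),\qquad\Theta=\Tr\circ W.
\]
The image of $\Theta$ lies in $C(\Gamma,V)$, and we denote by $T$ its restriction to this subspace. For $V=V_k$ this is the Hecke operator of \cite[\S2.3]{Ha_Fam}, since the action of $w^*$ on $V_k$ is that of $w^{-1}$ on $H_n^\vee$.

Twisting $V$ by $\det^a$ multiplies $W$, $\Theta$ and $T$ by $\wp^a$. We have $w^2\in\wp\,\Gamma_0(\frn\wp)$. Hence, for the representations used below, $W^2$ acts on $C(\Gamma,V)$ as a scalar multiple of a diamond operator, and it commutes with $T$.

The $\wp$-old subspace of $C(\Gamma',V)$ is $C(\Gamma,V)+WC(\Gamma,V)$. The $\wp$-new subspace is $\ker(\Tr)\cap\ker(\Theta)$.

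\subsection{Jordan--H\"{o}lder factors}\label{SubsecJH}

For $m\geq0$, let $J_m$ be the set of integers $j\geq0$ each of whose base-$p$ digits is at most the corresponding digit of $m$. Let $L_m\subseteq H_m$ be the span of the monomials $v_j=X^{m-j}Y^j$ with $j\in J_m$. It is the simple representation of highest weight $m$ \cite[\S10.1]{Bon}. If $m=m'+m''$ and the non-zero digits of $m'$ and $m''$ occupy different positions, then multiplication gives an isomorphism $L_{m'}\otimes L_{m''}\simeq L_m$.

Call two integers in $[0,n]$ equivalent if the sequences of digit sums $(j_u+(n-j)_u)_{u\geq0}$ attached to them agree. This means that the same carries occur when $j$ is added to $n-j$. Within a class, each digit $j_u$ ranges independently over an interval which is symmetric about half of the prescribed sum. Thus each class has the form $a+J_m$ with $m+2a=n$. Let $\cE_n$ be the set of the resulting pairs $(m,a)$. Distinct classes give distinct $m$, and
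\[
\sum_{(m,a)\in\cE_n}|J_m|=n+1.
\]

The next lemma is known \cite{Doty}. We include a proof, since we need the bound on the length.

\begin{lem}\label{LemJH}
The representation $V_k$ has a filtration over $\bF_p$ of length $O(\log k)$ with semisimple graded pieces, whose direct sum is $\bigoplus_{(m,a)\in\cE_n}L_m\otimes\det^a$.
\end{lem}
\begin{proof}
The monomials of $H_n$ with no carry into the position $u$ span a subrepresentation. Indeed, it is the span of the products $fg^{p^u}$ with $\deg g=\lfloor n/p^u\rfloor$. Thus the action never creates a carry. Filter $H_n$ by the number of carries. Each graded piece is then a direct sum of representations indexed by classes. The summand for $a+J_m$ has the same character as the simple representation $L_m\otimes\det^a$, so it is isomorphic to it. Now take duals and use $L_m^\vee\simeq L_m\otimes\det^{-m}$.
\end{proof}

\section{Perturbation}

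Let $\Phi:M\to M'$ be a map of lattices and $b\in\frac12\bZ$. We denote by $h(\Phi,b)$ the number of elementary divisors of $\Phi$ which are at most $b$. For $b\geq0$, it is the minimal number of generators of the image of $\Phi$ in $M'/\varpi\wp^bM'$. Hence, for maps of lattices,
\begin{equation}\label{EqnH}
h(\Phi_1\Phi\Phi_2,b)\leq h(\Phi,b),\qquad|h(\Phi+\Phi',b)-h(\Phi,b)|\leq\rank(\Phi').
\end{equation}
The first inequality shows that, if an endomorphism preserves two lattices $M,N$ with $\wp^\delta N\subseteq M\subseteq N$, then its elementary divisors on them differ by at most $\delta$.

Suppose $M'=M$. We define $F_b(\Phi)$ and $G_b(\Phi)$ as the images in $\bar M$ of
\[
\{x\in M\mid\Phi x\in\varpi\wp^bM\}\quad\text{and}\quad M\cap\wp^{-b}\Phi M,
\]
respectively. Choose bases with $\Phi x_i=\wp^{\alpha_i}y_i$ and $\alpha_1\leq\alpha_2\leq\cdots\leq\infty$. Then $F_b(\Phi)$ is spanned by the $\bar x_i$ with $\alpha_i>b$, and $G_b(\Phi)$ by the $\bar y_i$ with $\alpha_i\leq b$. Thus $G_b(\Phi)$ has dimension $h(\Phi,b)$, and $F_b(\Phi)$ has the complementary dimension. Both depend only on $\Phi$ modulo $\varpi\wp^b$. Put
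\[
r(\Phi,b)=\dim\bigl(F_b(\Phi)\cap G_b(\Phi)\bigr).
\]

\begin{prop}\label{PropPower}
For any $s\geq1$, we have
\[
|h(\Phi^s,sb)-h(\Phi,b)|\leq s\,r(\Phi,b).
\]
If $r(\Phi,b)=0$, then $\Phi$ has exactly $h(\Phi,b)$ eigenvalues of valuation at most $b$.
\end{prop}
\begin{proof}
Write $h=h(\Phi,b)$, $r=r(\Phi,b)$, $F=F_b(\Phi)$ and $G=G_b(\Phi)$. Let $\alpha_i(s)$ be the elementary divisors of $\Phi^s$. Taking exterior powers gives
\[
\alpha_1(s)+\cdots+\alpha_i(s)\geq s(\alpha_1+\cdots+\alpha_i).
\]

Suppose $r=0$. Write $\bigwedge^h\Phi=\wp^{\alpha_1+\cdots+\alpha_h}\Psi$. Then $\bar\Psi$ sends $\bar x_1\wedge\cdots\wedge\bar x_h$ to $\bar y_1\wedge\cdots\wedge\bar y_h$ and kills the other wedge products of the $\bar x_i$. Since $F\cap G=0$, its trace is non-zero and it is not nilpotent. So the inequality above is an equality for $i=h$. This yields
\[
\alpha_h(s)\leq s\alpha_h\leq sb,\qquad\alpha_{h+1}(s)\geq s\alpha_{h+1}>sb,
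\]
whenever the indices make sense. Both assertions follow in this case, the second by letting $s\to\infty$.

In general, a complement $C$ of $F+G$ in $\bar M$ has dimension $r$. Take a linear map $\bar\phi:\bar M\to C$ which kills $C$ and is bijective on $F\cap G$. Lift it to an endomorphism $\phi$ of $M$ of rank $r$. Then $1+\phi$ is invertible. If $y\in G$ and $y+\bar\phi y\in F$, then $\bar\phi y=0$ and $y\in F\cap G$, so that $y=0$. Hence $\Phi_0=(1+\phi)\Phi$ satisfies $r(\Phi_0,b)=0$ and $h(\Phi_0,b)=h$. Since $\Phi^s-\Phi_0^s$ has rank at most $sr$, the proposition follows from (\ref{EqnH}).
\end{proof}

\section{The local operator}

\subsection{Self-dual lattices}\label{SubsecLattice}

Fix $m\geq0$. The formula
\[
\langle v_i,v_j\rangle=(-1)^i\binom mi^{-1}\delta_{i+j,m}
\]
defines a perfect pairing on $L_m$. For linear forms $\ell,\ell'$ it satisfies $\langle\ell^m,\ell'^m\rangle=\det(\ell,\ell')^m$. Thus it is $\SL_2$-invariant and compatible with the tensor decompositions of \S\ref{SubsecJH}. Put
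\[
\Lambda_0=\bigoplus_{j\in J_m}\cO\,\varpi^jv_j\subseteq L_m(\cO).
\]
In the basis $(X,\varpi Y)$, an element of $\SL_2(\cO_{K_\wp})$ which is upper triangular modulo $\wp$ has an integral matrix which is diagonal modulo $\varpi$. In the same basis, $\varpi^{-1}w^*$ is integral, invertible, and antidiagonal modulo $\varpi$. Hence the former elements preserve $\Lambda_0$ and each line $\kappa\varpi^jv_j$ of $\bar\Lambda_0$, while $\varpi^{-m}w^*$ is an automorphism of $\Lambda_0$ which exchanges the lines of index $j$ and $m-j$.

We identify $\cB=\Gamma/\Gamma'$ with the quotient of $\SL_2(\kappa)$ by its upper triangular subgroup. Choose representatives $g_\beta\in\SL_2(\kappa)\subseteq\SL_2(\cO)$, with $g_0=1$ for the trivial coset. The linear forms $\ell_\beta=g_\beta X$ represent the $Q+1$ lines of $\kappa X+\kappa Y$. Put
\[
\Lambda_\beta=g_\beta\Lambda_0,\qquad\Lambda=\bigoplus_{\beta\in\cB}\Lambda_\beta,\qquad\Lambda^+=\sum_{\beta\in\cB}\Lambda_\beta\subseteq L_m(\cO).
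\]
The group $\Gamma$ acts on $\Lambda$ by $(\gamma x)_{\gamma\beta}=\gamma x_\beta$.

Let $\bar\Lambda[j]$ be the span of the reductions of the $Q+1$ basis vectors $\varpi^jg_\beta v_j\in\Lambda_\beta$. Then $\bar\Lambda=\bigoplus_j\bar\Lambda[j]$ is a decomposition of $\Gamma$-modules. The action on $\bar\Lambda[j]$ factors through $\SL_2(\kappa)$ and is induced from the character of weight $m-2j$ of the upper triangular subgroup. In particular, $\Gamma$ permutes its $Q+1$ coordinate lines transitively.

Since $\varpi^mL_m(\cO)\subseteq\Lambda_\beta$, we can define a $\Gamma$-equivariant endomorphism $\Sigma$ and a perfect $\Gamma$-invariant pairing on $\Lambda$ by
\[
(\Sigma x)_\beta=\varpi^m\sum_{\beta'}x_{\beta'},\qquad[x,y]=\varpi^{-m}\sum_\beta\langle x_\beta,y_\beta\rangle.
\]
They satisfy
\begin{equation}\label{EqnAdj}
[\Sigma x,y]=\Bigl\langle\sum_\beta x_\beta,\sum_\beta y_\beta\Bigr\rangle=[x,\Sigma y].
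\end{equation}

\begin{dfn}
We denote by $\alpha_i(m)$, for $1\leq i\leq|J_m|$, the elementary divisors of a Gram matrix of $\langle\,,\rangle$ on $\Lambda^+$. By (\ref{EqnAdj}), they are the finite elementary divisors of $\Sigma$. They depend only on $m$ and $Q$.
\end{dfn}

\begin{lem}\label{LemBound}
Put $\tau=\lfloor m/(Q+1)\rfloor$. Then $0\leq\alpha_i(m)\leq\tau$.
\end{lem}
\begin{proof}
An element of $L_m(\kappa)$ which is orthogonal to all $g_\beta v_j$ with $j\leq\tau$ is divisible by $\prod_\beta\ell_\beta^{\tau+1}$, and hence it is zero. So these vectors span $L_m(\kappa)$, and $\varpi^\tau L_m(\cO)\subseteq\Lambda^+\subseteq L_m(\cO)$. The lemma follows from (\ref{EqnH}).
\end{proof}

\subsection{The filtration of $\Sigma$}

Fix $b\in\frac12\bZ$. Put $F=F_b(\Sigma)$, $G=G_b(\Sigma)$ and $F[j]=F\cap\bar\Lambda[j]$. These are $\Gamma$-submodules of $\bar\Lambda$. We denote by $F[j]^\perp$ the annihilator of $F[j]$ in $\bar\Lambda[m-j]$.

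\begin{lem}\label{LemGraded}
We have $F=\bigoplus_jF[j]$ and $G=\bigoplus_jF[j]^\perp$.
\end{lem}
\begin{proof}
In our basis, an entry of $\Sigma$ from the index $j$ to the index $i$ lies in $\kappa\varpi^{m+j-i}$. Extend $\kappa$ to an infinite field and let $z$ be a non-zero element of it. Let $\sigma_z$ be the substitution $\varpi\mapsto z\varpi$ in coordinates, and $D_z$ the diagonal matrix with entries $z^j$. Then $\sigma_z(\Sigma)=z^mD_z^{-1}\Sigma D_z$. Thus, if $\Sigma x\in\varpi\wp^b\Lambda$, then the same holds for $D_z\sigma_z(x)$, whose reduction is $D_z\bar x$. So $F$ is stable under every $D_z$, and it is graded.

By (\ref{EqnAdj}), the subspaces $F$ and $G$ are orthogonal. Since their dimensions are complementary, $G$ is the annihilator of $F$.
\end{proof}

Now we prove the key lemma. Take integers $0\leq u<u'$ and write $m=m_1+m_2+m_3$, where the summands consist of the digits of $m$ in the positions $[0,u)$, $[u,u')$ and $[u',\infty)$, respectively. Then $J_m=J_{m_1}+J_{m_2}+J_{m_3}$.

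\begin{lem}\label{LemWindow}
Suppose that the sum of the digits of $m_2$ is at least $Q$. Then, for each $j_3\in J_{m_3}$, at least one of the following holds.
\begin{enumerate}
\item $F[j]=0$ for all $j\in J_{m_1}+j_3$.
\item $F[j]=\bar\Lambda[j]$ for all $j\in J_{m_1}+m_2+j_3$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $F[j_1+j_3]$ contains a non-zero element $x$ for some $j_1\in J_{m_1}$. Translating by $\Gamma$, we may assume that its component at $\beta=0$ is non-zero. Take any $i_1\in J_{m_1}$. We must show $F[i_1+m_2+j_3]=\bar\Lambda[i_1+m_2+j_3]$.

Write $m_2=\sum_\lambda p^{u_\lambda}$, where each power of $p$ is repeated as many times as the corresponding digit indicates. There are at least $Q$ terms. So we can choose $z_\lambda\in\kappa$ in such a way that every element of $\kappa$ occurs. Put
\[
f=\prod_\lambda(Y+z_\lambda X)^{p^{u_\lambda}}\in L_{m_2}(\kappa).
\]
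Its coefficient of $v_{m_2}$ is one, and it is divisible by $\ell_\beta$ for every $\beta\neq0$. Define an endomorphism of $L_{m_2}(\kappa)$ by $Z(y)=\langle y,f\rangle f$.

We say that a matrix entry from $v_j$ to $v_i$ raises the index by $i-j$. The entry of $Z$ from $v_0$ to $v_{m_2}$ is non-zero, and all other entries raise the index by less than $m_2$.

For $\beta\neq0$, the polynomial $g_\beta^{-1}f$ is divisible by $X$. Since all elements of $J_{m_2}$ are multiples of $p^u$, it involves only the $v_i$ with $i\leq m_2-p^u$. We have
\[
g_\beta^{-1}Zg_\beta(y)=\langle y,g_\beta^{-1}f\rangle\,g_\beta^{-1}f.
\]
Hence a non-zero entry of this map from $v_j$ to $v_i$ has $j\geq p^u$ and $i\leq m_2-p^u$. It raises the index by at most $m_2-2p^u$.

Let $Z'$ be the endomorphism of $L_{m_1}(\kappa)$ which sends $v_{j_1}$ to $v_{i_1}$ and kills the other monomials. Put $l=m_2+i_1-j_1$, and let
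\[
\Xi=\varpi^l\,(Z'\otimes Z\otimes1)
\]
act in the same way on each component of $\Lambda\otimes E=L_m(E)^{\cB}$. It commutes with $\Sigma$.

In the basis of $\Lambda_\beta$, an entry of $\Xi$ which raises the index by $l'$ lies in $\kappa\varpi^{l-l'}$. For $\beta\neq0$, the inequality $m_1<p^u$ shows that non-zero entries satisfy
\[
l'\leq m_1+m_2-2p^u<m_2-m_1\leq l.
\]
For $\beta=0$ they satisfy $l'\leq l$. Equality holds exactly for the entries from $j_1+j_3'$ to $i_1+m_2+j_3'$ with $j_3'\in J_{m_3}$, which are non-zero.

Therefore $\Xi$ preserves $\Lambda$, and $\bar\Xi x$ spans the coordinate line of $\bar\Lambda[i_1+m_2+j_3]$ at $\beta=0$. Since $\Xi$ commutes with $\Sigma$, we have $\bar\Xi x\in F$. As $F$ is $\Gamma$-stable, it contains all of $\bar\Lambda[i_1+m_2+j_3]$.
\end{proof}

We say that $j\in J_m$ is mixed if $F[j]$ is neither zero nor $\bar\Lambda[j]$. Let $z(m)$ be the number of non-zero digits of $m$.

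\begin{prop}\label{PropMixed}
There exists $\theta\in(0,1)$, depending only on $Q$, such that both the number of mixed indices and $\|G\|$ are $O(\theta^{z(m)}|J_m|)$, uniformly in $m$ and $b$.
\end{prop}
\begin{proof}
Put $N=\lfloor z(m)/(2Q)\rfloor$. Starting from the top, take $N$ consecutive intervals of positions, each containing exactly $Q$ non-zero digits of $m$. Let $m_0$ be the part of $m$ below them, so that $z(m_0)\geq z(m)/2$. The set $J_m$ is the disjoint union of the blocks $J_{m_0}+j'$ with $j'\in J_{m-m_0}$. Call a block pure if $F[j]=0$ throughout it, or $F[j]=\bar\Lambda[j]$ throughout it.

Choose the digits of $j'$ one interval at a time, from the top. At each step there are at most $p^Q$ choices. By Lemma \ref{LemWindow}, at least one of them leads only to pure blocks, whatever was chosen before. So the proportion of impure blocks is at most $(1-p^{-Q})^N$. This bounds the number of mixed indices.

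By Lemma \ref{LemGraded}, the module $G$ is dual to $\bigoplus_j\bar\Lambda[j]/F[j]$. The contribution of impure blocks to its Brauer character is bounded by their dimension. A pure block contributes either zero, or the product of the Brauer characters of $L_{m_0}$ and of a module of dimension $Q+1$.

Let $g\neq\pm1$ be $p$-regular, and let $\zeta^{\pm1}$ be the complex lifts of its eigenvalues, so that $\zeta^2\neq1$. A digit $e\geq1$ of $m_0$ in the position $u$ contributes to the character of $L_{m_0}$ at $g$ a factor of absolute value
\[
\Bigl|\sum_{i=0}^e\zeta^{2ip^u}\Bigr|\leq\theta_0(e+1),
\]
with $\theta_0<1$ depending only on $Q$. Thus $\|L_{m_0}\|\leq\theta_0^{z(m)/2}|J_{m_0}|$, and summing over blocks concludes the proof.
\end{proof}

\subsection{The limit measures}\label{SubsecLimit}

For any integer $n\geq0$, we define
\[
\sigma_{n+1}=\sum_{(m,a)\in\cE_n}\ \sum_{i=1}^{|J_m|}\delta_{a+\alpha_i(m)}.
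\]
Put $\sigma_0=0$ and define $\sigma_x$ for real $x\geq0$ by linear interpolation. It has mass $x$, and by Lemma \ref{LemBound} it is supported in $[0,x/2]$. For $x>0$, let $\bar\sigma_x$ be the push-forward of $x^{-1}\sigma_x$ by $z\mapsto z/x$.

\begin{lem}\label{LemScale}
For any $x>0$ and any integer $u\geq0$, the measure $\bar\sigma_{p^ux}$ is obtained from $\bar\sigma_x$ by moving mass to the right by at most $1/x$.
\end{lem}
\begin{proof}
We must show that $\sigma_{p^ux}$ is obtained from $p^u\sigma_x$ by dilating by $p^u$ and then moving mass to the right by at most $p^u$. By linearity, we may assume that $p^ux=n+1$ is an integer. Write $n=p^un'+\rho$ with $0\leq\rho<p^u$. Then
\[
p^u\sigma_x=(\rho+1)\sigma_{n'+1}+(p^u-\rho-1)\sigma_{n'}.
\]

Write $j\in[0,n]$ as $j=j_1+p^uj'$ with $0\leq j_1<p^u$. For the $\rho+1$ values $j_1\leq\rho$, there is no carry into the position $u$ and $j'$ ranges over $[0,n']$. For the other values there is a carry and $j'$ ranges over $[0,n'-1]$. Accordingly, the elements of $\cE_n$ are the pairs
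\[
(m,a)=(m_1+p^um',\ a_1+p^ua').
\]
Here the sets $a_1+J_{m_1}$ partition each of the two ranges of $j_1$, and $(m',a')$ runs over $\cE_{n'}$ or $\cE_{n'-1}$, respectively.

The lattice $\Lambda^+$ for $m$ lies between $L_{m_1}(\cO)\otimes\Lambda'^+$ and $\varpi^{m_1}$ times it, where $\Lambda'^+$ is the lattice for $p^um'$. The Gram matrix of the generators $\varpi^jg_\beta v_j$ of $\Lambda'^+$ is the entrywise $p^u$-th power of that for $m'$. Hence the $\alpha_i(m)$ are obtained from the $p^u\alpha_i(m')$, each repeated $|J_{m_1}|$ times, by adding numbers in $[0,m_1]$. Since $a_1+m_1<p^u$, the lemma follows.
\end{proof}

By Lemma \ref{LemScale}, the limit
\[
\nu_x=\lim_{u\to\infty}\bar\sigma_{p^ux}
\]
exists for the L\'{e}vy distance, locally uniformly in $x$. It is a probability measure on $[0,\frac12]$ which depends continuously on $x$, and
\begin{equation}\label{EqnNu}
\nu_{px}=\nu_x,\qquad\dist(\bar\sigma_x,\nu_x)\leq1/x.
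\end{equation}

\section{The limit law}

\subsection{Irreducible coefficients}

Suppose $S_k(\Gamma)\neq0$ and $m\equiv k\bmod2$. Put $M_m=C(\Gamma',\Lambda_0)$, and denote by $\Theta_m$ the operator $\Theta$ on $C(\Gamma',L_m(E))$. Projection to the component $\beta=0$ gives an isomorphism $C(\Gamma,\Lambda)\simeq M_m$, under which $\Sigma$ induces $\varpi^m\Tr$. Hence
\[
\Theta_m=\Sigma\omega,\qquad\omega=\varpi^{-m}W.
\]
By \S\ref{SubsecLattice}, the map $\omega$ is an automorphism of $M_m$. Its reduction sends $\bar M_m[j]=C(\Gamma,\bar\Lambda[j])$ onto $\bar M_m[m-j]$.

\begin{prop}\label{PropSimple}
Uniformly in $m$ and $b$, we have on the lattice $M_m$
\begin{align*}
r(\Theta_m,b)&=O(\theta^{z(m)}|J_m|),\\
h(\Theta_m,b)&=d\,\#\{i\mid\alpha_i(m)\leq b\}+O(\theta^{z(m)}|J_m|).
\end{align*}
For $b\geq\lfloor m/(Q+1)\rfloor$ we have $h(\Theta_m,b)=\dim C(\Gamma,L_m(E))$. If $\frn=1$ and $\deg\wp=1$, then $r(\Theta_m,b)=0$.
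\end{prop}
\begin{proof}
The exactness of $C(\Gamma,-)$ gives
\[
F_b(\Theta_m)=\bar\omega^{-1}C(\Gamma,F),\qquad G_b(\Theta_m)=C(\Gamma,G).
\]
By Lemma \ref{LemGraded}, both are graded. The part of their intersection in degree $m-j$ is
\begin{equation}\label{EqnInt}
\bar\omega^{-1}C(\Gamma,F[j])\cap C(\Gamma,F[j]^\perp).
\end{equation}
It has bounded dimension, and it is zero unless $j$ is mixed. Thus the two estimates follow from Proposition \ref{PropMixed} and Lemma \ref{LemDim}.

By Lemma \ref{LemBound}, the module $G$ is independent of $b$ for $b\geq\lfloor m/(Q+1)\rfloor$. For such $b$, the number $h(\Theta_m,b)$ is therefore the rank of $\Theta_m$. This rank is $\dim C(\Gamma,L_m(E))$, since the image of $\Sigma$ over $E$ is the diagonal copy of $L_m(E)$.

Suppose $\frn=1$ and $\deg\wp=1$. Then $\bar M_m[j]$ embeds in $C(\Gamma_1(\wp),\kappa)$, which is a line \cite[\S3.4]{Ha_Fam}. Since $F[j]^\perp$ is dual to $\bar\Lambda[j]/F[j]$, Lemma \ref{LemDim} shows that the dimensions of the two spaces in (\ref{EqnInt}) add up to at most one. So one of them is zero.
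\end{proof}

The last assertion is a form of the argument of \cite{Ha_Half}.

\begin{lem}\label{LemSum}
There exists $c\in(0,\frac12]$, depending only on $Q$, such that
\[
\sum_{(m,a)\in\cE_n}\theta^{z(m)}|J_m|=O(k^{1-c}).
\]
\end{lem}
\begin{proof}
Let $l$ be the number of digits of $k$, and take $\vep>0$. The terms with $z(m)>\vep l$ contribute at most $k\theta^{\vep l}$. Each $m$ occurs at most once and $|J_m|\leq p^{z(m)}$. Hence the other terms contribute at most $\sum_{z\leq\vep l}\binom lzp^{2z}$, which is $O(p^{l/2})$ if $\vep$ is small enough in terms of $p$.
\end{proof}

\subsection{Proof of the main theorem}\label{SubsecMain}

The operator $\Theta$ preserves the lattice $N=C(\Gamma',V_k(\cO))$. By Lemma \ref{LemProj} and Lemma \ref{LemJH}, it also preserves an increasing filtration of $N$ of length $O(\log k)$, whose graded pieces are direct sums of the lattices $C(\Gamma',L_m(\cO))$ for $(m,a)\in\cE_n$. Split this filtration as a filtration of $\cO$-modules. Then
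\[
\Theta=\bigoplus_{(m,a)\in\cE_n}\wp^a\Theta_m+\Theta',
\]
where $\Theta'$ preserves $N$ and strictly lowers the filtration degree.

Let $l(m)\geq0$ be the degree of the summand for $(m,a)$, and put
\[
M=\bigoplus_{(m,a)\in\cE_n}\wp^{(n+1)l(m)}M_m.
\]
Since $\varpi^nC(\Gamma',L_m(\cO))\subseteq M_m\subseteq C(\Gamma',L_m(\cO))$, we have
\[
\Theta'M\subseteq\wp^{n/2+1}M,\qquad\wp^\delta N\subseteq M\subseteq N
\]
for some integer $\delta=O(k\log k)$.

Let $b\in\frac12\bZ$ satisfy $b\leq n/2$. On the lattice $M$, the term $\Theta'$ does not affect $F_b(\Theta)$ or $G_b(\Theta)$. Write $H(b)=h(\Theta|_M,b)$. Summing Proposition \ref{PropSimple} over $\cE_n$ and using Lemma \ref{LemSum}, we obtain
\begin{equation}\label{EqnTotal}
\begin{gathered}
r(\Theta|_M,b)=O(k^{1-c}),\qquad H(n/2)=D,\\
H(b)=d\,\sigma_{k-1}([0,b])+O(k^{1-c}).
\end{gathered}
\end{equation}
In particular $D=d(k-1)+O(k^{1-c})$, and
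\begin{equation}\label{EqnHodge}
H(b)/D=\bar\sigma_{k-1}\bigl([0,\tfrac{b}{k-1}]\bigr)+O(k^{-c}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The lattice $\cV_k$ is a direct summand of $N$ which contains $\Theta N$, and $\Theta$ acts on it as $T$. So (\ref{EqnH}) gives, for any $b'$,
\[
h(\Theta^{s+1}|_N,b')\leq h(T^s|_{\cV_k},b')\leq h(\Theta^s|_N,b').
\]
Passing from $N$ to $M$ changes elementary divisors by at most $\delta$. Thus Proposition \ref{PropPower} and (\ref{EqnTotal}) yield, for $b\leq n/2$,
\begin{align*}
h(T^s|_{\cV_k},\ sb-\delta)&\leq H(b)+O(sk^{1-c}),\\
h(T^s|_{\cV_k},\ (s+1)b+\delta)&\geq H(b)-O(sk^{1-c}).
\end{align*}
Divide by $D$. By (\ref{EqnHodge}) and $H(n/2)=D$, the distribution functions of $\mu_{k,s}$ and $\bar\sigma_{k-1}$ agree up to a vertical error $O(sk^{-c})$ and a horizontal error
\[
O\left(\frac{\delta+k}{sk}+\frac1k\right)=O\left(\frac{\log k}s+\frac1k\right).
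\]
Now the theorem follows from (\ref{EqnNu}).
\end{proof}

\subsection{Consequences for eigenvalues}

\begin{proof}[Proof of Theorem \ref{ThmCons}]
For any $x_1\leq\cdots\leq x_R$ in $[0,\infty]$, we have
\begin{equation}\label{EqnLeg}
\sum_{i=1}^R\min\{x_i,b\}=\min_{0\leq i\leq R}\bigl(x_1+\cdots+x_i+(R-i)b\bigr).
\end{equation}
Note also that the eigenvalues of $\Theta$ are those of $T$ together with zeros.

For (\ref{ConsNP}), we use that the sum of the $i$ smallest slopes of $\Theta|_M$ is at least the sum of its $i$ smallest elementary divisors \cite[Theorem 4.3.8]{Ked}. By (\ref{EqnLeg}), for $b\leq n/2$ the sum $\sum_{i\leq D}\min\{a_i,b\}$ is at least the same sum for the $D$ smallest elementary divisors. These are at most $n/2$, and their distribution is given by (\ref{EqnHodge}). With (\ref{EqnNu}), the assertion follows for $y\leq\frac{n}{2(k-1)}$, and then for all $y$ by monotonicity.

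For (\ref{ConsOne}), Proposition \ref{PropSimple} gives $r(\Theta|_M,b)=0$ for all $b\leq n/2$. By Proposition \ref{PropPower}, exactly $H(b)$ slopes are at most $b$. So (\ref{EqnHodge}) and (\ref{EqnNu}) give the assertion.

Let us prove (\ref{ConsBV}). Consider the maps
\[
S_k(\Gamma)^2\to S_k(\Gamma')\to S_k(\Gamma)^2,\qquad(f,g)\mapsto f+Wg,\quad f'\mapsto(\Tr f',\Theta f').
\]
The image of the first is the old subspace, and the kernel of the second is the new subspace. As $Q+1=1$ in $\bF_p$, the composite is
\[
(f,g)\mapsto(f+Tg,\ Tf+W^2g).
\]
Its kernel and cokernel have the dimension of $\ker(T^2-W^2)$. This dimension bounds both the dimension of the intersection and the codimension of the sum. By Lemma \ref{LemJH} and Lemma \ref{LemSum}, it is therefore enough to show $\dim Z=O(\theta^{z(m)}|J_m|)$, where $Z$ is the kernel of $T$ or of $T^2-W^2$ on $C(\Gamma,L_m(E))$. We may assume $m>0$.

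Put $M^-=M_m\cap C(\Gamma,L_m(E))$ and $\tau=\lfloor m/(Q+1)\rfloor$. Since $W^2=\wp^m\omega^2$ commutes with $T$, the operator $T^4$ sends the direct summand $Z\cap M^-$ of $M^-$ into $\wp^{2m}M^-$. The map $\Theta_m^5$ factors through $T^4|_{M^-}$, and $5\tau<2m$. Hence
\[
h(\Theta_m^5,5\tau)\leq\rank(M^-)-\dim Z=h(\Theta_m,\tau)-\dim Z.
\]
Proposition \ref{PropPower} gives $\dim Z\leq5r(\Theta_m,\tau)$, and Proposition \ref{PropSimple} yields the required bound.

For (\ref{ConsCong}), let $P$ be the matrix of the given eigenvectors and put $\eta=v_\wp(\det P)$. Take a multiple $s$ of $u$ in $[k^{c/2},2k^{c/2}]$. Then $P^{-1}T^sP$ is diagonal. For each $i$, both $\bigwedge^iP$ and $\det(P)\bigwedge^iP^{-1}$ are integral. Hence
\[
e_1(s)+\cdots+e_i(s)\leq s(a_1+\cdots+a_i)\leq e_1(s)+\cdots+e_i(s)+\eta.
\]
By (\ref{EqnLeg}), the integrals of $\min\{z,y\}$ against $\mu_{k,s}$ and $\mu_{k,\infty}$ differ by $O(\eta/(sk^2))=o(1)$, uniformly in $y$. For a probability measure $\mu$, this integral is a concave function of $y$ with right derivative $1-\mu([0,y])$. Taking difference quotients shows $\dist(\mu_{k,s},\mu_{k,\infty})\to0$, and Theorem \ref{ThmMain} concludes the proof.
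\end{proof}

\subsection{Examples}\label{SubsecEx}

\begin{prop}\label{PropSt}
Let $0<m'<p^u$ and $m=m'+(Q-1)p^u$. Then the $\alpha_i(m)$ consist of the $\alpha_i(m')$ together with $(Q-1)|J_{m'}|$ copies of $m'/2$.
\end{prop}
\begin{proof}
We mark the objects attached to $m'$ with a prime. The vectors $s_\beta=\ell_\beta^{(Q-1)p^u}$ satisfy $\langle s_\beta,s_{\beta'}\rangle=1-\delta_{\beta,\beta'}$. This matrix has rank $Q$, so they span $L_{(Q-1)p^u}(\kappa)$. Hence $\sum_\beta\Lambda'_\beta\otimes s_\beta$ contains $\varpi^{m'}L_m(\cO)$. Since $\Lambda_\beta\subseteq\Lambda'_\beta\otimes s_\beta+\varpi^{p^u}L_m(\cO)$, this sum equals $\Lambda^+$.

By (\ref{EqnAdj}), the pull-back of $\langle\,,\rangle$ along the resulting surjection $\Lambda'\to\Lambda^+$ is $[(\Sigma'-\varpi^{m'})x,y]$. Thus the $Q|J_{m'}|$ numbers $\alpha_i(m)$ are the finite elementary divisors of $\Sigma'-\varpi^{m'}$. Those less than $m'/2$ are the same as for $\Sigma'$, and by Lemma \ref{LemBound} they comprise all the $\alpha_i(m')$. Finally, since $\Sigma'$ has rank $|J_{m'}|$, (\ref{EqnH}) gives $h(\Sigma'-\varpi^{m'},m'/2)\geq Q|J_{m'}|$.
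\end{proof}

For $n=Q^u-1$ we have $\cE_n=\{(n,0)\}$. Applying Proposition \ref{PropSt} repeatedly and letting $u\to\infty$, we obtain the formula for $\nu_1$ in the introduction.

On the other hand, for $n=2p^2-2$ the integer $p^2-1$ forms a class by itself, so that $(0,p^2-1)\in\cE_n$. By Lemma \ref{LemScale}, for $x=2p^2-1$ the measure $\nu_x$ gives mass at least $1/x$ to the interval
\[
\left[\frac{p^2-1}{2p^2-1},\frac12\right]\subseteq\left[\frac37,\frac12\right].
\]
Thus $\nu_x\neq\nu_1$. In view of Theorem \ref{ThmCons} (\ref{ConsOne}), the normalized slopes of $T_t$ on $S_k(\SL_2(A))$ have no limit distribution as $k\to\infty$, and the limits along subsequences are exactly the measures $\nu_x$.

\end{document}
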